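\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\begin{center}
{\large\bf Precession and the Chains of Left-invariant CR Structures on SU(2)}\\[4pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Castro and Montgomery on the chains of the left-invariant CR structures on the three-sphere. These structures have one modulus $a\ge1$. Closed and quasi-periodic chains coexist for every $a>1$, homoclinic chains occur exactly when $a>\sqrt3$, and there are no other chains. We regard a chain as the motion of a rigid body and follow its Euler angle of precession. The precession per period is an explicit integral depending on the angular momentum. One differentiation under the integral sign shows that it is strictly monotone, for all $a>1$ at once.
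\end{abstract}

\section{Introduction and Results.}

The standard CR structure on $S^3=SU(2)$ is invariant under left translations, and it belongs to a family of such structures which goes back to Cartan \cite{Cartan}. (See \cite{BJ} for a modern account.) Each member of the family carries a distinguished system of curves, its chains, with one chain in each direction transverse to the contact planes. Chains are due to Cartan and, in higher dimensions, to Chern and Moser \cite{ChernMoser}. We use Fefferman's description \cite{Fefferman}: they are the non-constant projections of the light rays of a Lorentzian metric on a circle bundle.

The chains of the standard structure are circles. Castro and Montgomery \cite{CM} discovered that two further kinds of chain appear when the structure is deformed. Call a chain \emph{quasi-periodic} if it is an irrational linear winding of an embedded two-torus, and so is dense on that torus. Call it \emph{homoclinic} if it is not closed and its forward and backward limit sets are one and the same closed chain.

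\begin{theorem}\label{main}
Up to conjugation, the left-invariant CR structures on $S^3$ form the one-parameter family \eqref{normal}, with parameter $a\ge1$. The standard structure is $a=1$, and all of its chains are closed.
\begin{enumerate}
\item[(i)] For every $a>1$ there are both closed and quasi-periodic chains. Chains of each of these types pass through every point, so each type is dense in $S^3$.
\item[(ii)] For $1\le a\le\sqrt3$ every chain is closed or quasi-periodic.
\item[(iii)] For $a>\sqrt3$ there are also homoclinic chains, each accumulating onto a chain which is a great circle. Every chain is closed, quasi-periodic or homoclinic.
\end{enumerate}
\end{theorem}

{\bf Remark.} This is the main theorem of \cite{CM}, where (i) is asserted for $a$ outside a discrete set. Maeda \cite{Maeda} showed that no $a>1$ need be excluded. Our contribution is the proof.

\medskip
The main difficulty is (i). Most chains lie on tori, and one must show that their winding angle varies from torus to torus. Castro and Montgomery use symplectic reduction and Stokes' theorem, after \cite{Montgomery}, to write this angle as the sum of a dynamic and a geometric phase. They show that it diverges at the homoclinic orbits when $a>\sqrt3$, and they reach smaller $a$ by analytic continuation. Maeda works in the same framework and settles the remaining values of $a$ by evaluating this Berry phase.

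We measure the winding by Euler's angle of precession instead. In suitable polar coordinates the precession per period is
\[
\Lambda(r)=\int_0^{2\pi}\frac{r\,d\phi}{m\sqrt{r^2+m(m-b)}},
\qquad m=a\cos^2\phi+\frac1a\sin^2\phi ,
\]
where $b$ is the mean value of $m$ and $r>b/2$ is the length of the angular momentum. The sign of $\Lambda'(r)$ is found by comparing $\phi$ with $\phi+\pi/2$. The argument needs no phase formula, no asymptotics and no analytic continuation, and the integral is never evaluated for $a>1$.

\subsection{Outline}

We keep the five steps of \cite{CM}.

\medskip\noindent
0. Put the CR structure in normal form (section \ref{s0}).\\
1. Write down its Fefferman metric (section \ref{s1}).\\
2. Reduce the light ray equations to a system in the plane (section \ref{s2}).\\
3. List the orbits of that system (section \ref{s3}).\\
4. Recover the chains, and differentiate the precession (section \ref{s4}).

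\medskip
The normal form, the metric, the rigid body analogy, the phase portrait and the invariant tori are all due to \cite{CM}, and we derive each of them again here. In step 1 we use Webster's connection, as Maeda does. The formula for the rate of precession is classical in rigid body theory \cite[\S\S35, 37]{LL}. The simplification comes from combining it with the separated equation \eqref{separated}, and from Proposition \ref{twist}. The only result quoted from CR geometry is Lee's general formula for the Fefferman metric.

An appendix, not needed for Theorem \ref{main}, sharpens the density statement: at each point, the directions of the closed chains are dense, and so are those of the quasi-periodic chains.

\section{The normal form (step 0).}\label{s0}

View $S^3$ as the unit quaternions, and identify $su(2)$ with Euclidean $\R^3$ by the basis $e_1,e_2,e_3=\mathbf i/2,\mathbf j/2,\mathbf k/2$. The bracket is then the cross product, and $\Ad$ maps $S^3$ onto $SO(3)$. The subgroup $\exp(te_3)$ has period $4\pi$, with $\exp(2\pi e_3)=-1$. The dual left-invariant forms satisfy $d\omega^1=-\omega^2\wedge\omega^3$ and its cyclic permutations.

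A left-invariant CR structure is a plane in $su(2)$ with a complex structure $J$. Equivalently, it is an oriented plane with a centered ellipse, given up to scale. A rotation takes the oriented plane to that of $e_1,e_2$ and the major axis of the ellipse to the $e_1$ axis. So after a conjugation the contact form and the complex structure are
\begin{equation}\label{normal}
\theta=-\omega^3,\qquad Je_1=\frac1a\,e_2,\qquad Je_2=-a\,e_1 .
\end{equation}
Here $a\ge1$ is the ratio of the axes, which is an invariant of conjugation. The standard structure is induced by the complex structure on the quaternions given by right multiplication by $-\mathbf k$. It is left-invariant and has $Je_1=e_2$, so it is the case $a=1$.

Throughout the paper we write
\[
b=\frac12\Big(a+\frac1a\Big),\qquad c=\frac12\Big(a-\frac1a\Big).
\]

\section{The Fefferman metric (step 1).}\label{s1}

Lee's formula \cite{Lee}, in the conventions of \cite[\S2.1]{Maeda}, is as follows. Let $N$ be a CR three-manifold with contact form $\theta$ and a $(1,0)$-form $\eta$ such that $d\theta=i\eta\wedge\bar\eta$. Webster's connection form is the unique imaginary one-form $\varpi$ with $d\eta=\eta\wedge\varpi+A\,\theta\wedge\bar\eta$ for some function $A$. His scalar curvature $S$ is defined by $d\varpi\equiv-iS\,d\theta$ mod $\theta$. Then the Fefferman metric on $N\times S^1$ is
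\[
2\,\eta\odot\bar\eta+\frac43\,\theta\odot\Big(d\gamma+i\varpi-\frac S4\,\theta\Big),
\]
where $\gamma$ is the angle on $S^1$ and $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

For the structure \eqref{normal} take $\eta=(\omega^1+ia\omega^2)/\sqrt{2a}$. Then
\[
d\theta=\omega^1\wedge\omega^2=i\eta\wedge\bar\eta,\qquad
d\eta=\frac{\theta\wedge(ia\omega^1-\omega^2)}{\sqrt{2a}}=i\theta\wedge(b\eta+c\bar\eta).
\]
Hence $\varpi=-ib\theta$ and $S=b$, and the metric is
\begin{equation}\label{metric}
\frac1a(\omega^1)^2+a(\omega^2)^2+b(\omega^3)^2-\frac43\,\omega^3\odot d\gamma .
\end{equation}

\section{The reduced equations (step 2).}\label{s2}

Let $(g(t),\gamma(t))$ be a null geodesic of \eqref{metric}, and let $\Omega=g^{-1}\dot g\in\R^3$. The velocity of a geodesic has constant inner product with each Killing field. The field $\partial/\partial\gamma$ shows that $\Omega_3$ is constant. The generators of left translations show that
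\[
L=\Ad_gM\ \text{ is constant, where }\ M=\Big(\frac{\Omega_1}a,\ a\Omega_2,\ b\Omega_3-\frac23\dot\gamma\Big).
\]
If $\Omega_3=0$, the null condition forces $\Omega=0$, and the geodesic projects to a point. For a chain we may therefore rescale time so that $\Omega_3=1$. Solving the null condition for $\dot\gamma$, we can then write
\begin{equation}\label{OM}
\Omega=\Big(\sqrt a\,x,\ \frac y{\sqrt a},\ 1\Big),\qquad
M=\Big(\frac x{\sqrt a},\ \sqrt a\,y,\ z\Big),\qquad z=\frac{b-x^2-y^2}2 .
\end{equation}
The initial values of $g$, $x$ and $y$ are arbitrary. The length $r=|M|=|L|$ is a positive constant, so the velocity stays bounded and the chain is defined for all $t$. Differentiating $L=\Ad_gM$ gives $\dot M=M\times\Omega$, that is,
\begin{equation}\label{reduced}
\dot x=(a-z)\,y,\qquad \dot y=\Big(z-\frac1a\Big)x .
\end{equation}
This is the planar Hamiltonian system with Hamiltonian $r^2/2$.

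Away from the origin put $(x,y)=\sqrt{2s}\,(\sin\phi,\cos\phi)$ with $s>0$, and let
\[
m=a\cos^2\phi+\frac1a\sin^2\phi=b+c\cos2\phi,\qquad u=m-\frac b2 .
\]
By \eqref{OM},
\begin{equation}\label{polar}
z=\frac b2-s,\qquad M_1\Omega_1+M_2\Omega_2=2s,\qquad M_1^2+M_2^2=2sm .
\end{equation}
Thus $r^2=2sm+(b/2-s)^2$. Also $\dot\phi=(y\dot x-x\dot y)/(2s)=m-z$, by \eqref{reduced}. In terms of the constant $E=r^2-b^2/4$ these two equations read
\begin{equation}\label{energy}
E=s(s+2u),\qquad \dot\phi=s+u .
\end{equation}
Eliminating $s$ leaves an equation for $\phi$ alone:
\begin{equation}\label{separated}
\dot\phi^2=E+u^2=r^2+m(m-b).
\end{equation}

\section{The reduced orbits (step 3).}\label{s3}

The minimum of $u$, attained on the $x$ axis, is
\[
u_0=\frac1a-\frac b2=\frac{3-a^2}{4a}.
\]
Its change of sign causes the bifurcation at $a=\sqrt3$.

\begin{proposition}\label{orbits}
Each level $E>0$ is a single periodic orbit of \eqref{reduced}, on which $\dot\phi>0$ and $\phi$ gains $2\pi$ per period. If $a\le\sqrt3$, the only other orbit is the origin. If $a>\sqrt3$, the level $E=0$ consists of the origin and two orbits which tend to it as $t\to\pm\infty$, and every orbit with $E<0$ is periodic or an equilibrium.
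\end{proposition}

{\bf Proof.} If $E>0$, the first equation of \eqref{energy} has exactly one positive root, $s=-u+\sqrt{E+u^2}$, for each $\phi$. On this closed curve $\dot\phi=\sqrt{E+u^2}>0$. If $a\le\sqrt3$ then $u\ge0$, so $E>0$ everywhere except at the origin.

Let $a>\sqrt3$, so that $u<0$ on two open arcs of angles. Off the origin, the level $E=0$ is given by $s=-2u(\phi)$ over these arcs, and there $\dot\phi=-u(\phi)>0$. Since $u$ vanishes at the ends of each arc, $\phi$ tends to these ends and $s\to0$ as $t\to\pm\infty$.

If $E<0$ then $u_0\le u<0$, so $E=(s+u)^2-u^2\ge-u_0^2$. Equality holds exactly at the two points where $y=0$ and $z=1/a$. Because $z\le b/2<a$, these are precisely the equilibria of \eqref{reduced} other than the origin. Every other negative level is compact and contains no critical point of the Hamiltonian, so it consists of periodic orbits. QED

\section{Precession and unreducing (step 4).}\label{s4}

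A left translation of a chain rotates $L$ and leaves $\Omega$ and $M$ unchanged, so we may assume that $L=re_3$. Then $M(t)=h(g(t))$, where
\[
h(g)=\Ad_{g^{-1}}(re_3)
\]
is the Hopf map from $S^3$ onto the sphere of radius $r$. Its fibers are the circles $\{\exp(\alpha e_3)g:\alpha\in\R/4\pi\Z\}$.

\begin{proposition}\label{lift}
\begin{enumerate}
\item[(A)] A chain over an equilibrium of \eqref{reduced} is a great circle.
\item[(B)] A chain over a non-constant orbit which tends to the origin as $t\to\pm\infty$ is homoclinic to a great circle.
\item[(C)] For a non-constant periodic orbit of least period $T$, put
\[
\Lambda=\int_0^T\frac rm\,dt .
\]
A chain over this orbit is closed if $\Lambda\in\pi\Q$, and quasi-periodic otherwise.
\end{enumerate}
\end{proposition}

{\bf Proof.} (A) Here $\Omega$ is constant, so $g(t)=g(0)\exp(t\Omega)$.

(B) Here $r=b/2$, and $M\to re_3$ and $\Omega\to e_3$ as $t\to\pm\infty$. Both limit sets of $g$ are non-empty, by compactness, and lie in the great circle $h^{-1}(re_3)=\{\exp(\alpha e_3)\}$. This circle is a chain over the origin. If $t_n\to\pm\infty$ and $g(t_n)\to g_*$, then $g(t_n+t)\to g_*\exp(te_3)$ for every $t$. So each limit set is the whole circle. The chain is not closed, since $M$ is not periodic.

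(C) The orbit avoids the origin, so $M$ is never parallel to $e_3$. Hence the chain has smooth Euler angles:
\[
g=\exp(\lambda e_3)\exp(\beta e_1)\exp(\psi e_3),\qquad 0<\beta<\pi .
\]
In these angles
\begin{align*}
M&=r\,(\sin\beta\sin\psi,\ \sin\beta\cos\psi,\ \cos\beta),\\
\Omega&=\dot\lambda\,M/r+\dot\beta\,(\cos\psi,-\sin\psi,0)+\dot\psi\,e_3 .
\end{align*}
Take the inner product of $\Omega$ with $(M_1,M_2,0)$. The last two terms drop out, and \eqref{polar} gives the rate of precession:
\begin{equation}\label{precession}
\dot\lambda=r\,\frac{M_1\Omega_1+M_2\Omega_2}{M_1^2+M_2^2}=\frac rm .
\end{equation}
So $\lambda$ gains $\Lambda$ in one period. Since $M$ is periodic, $\beta$ returns to its value and $\psi$ gains $2\pi n$ for some integer $n$. As $\exp(2\pi ne_3)=\pm1$ is central,
\[
g(t+T)=\exp(\nu Te_3)\,g(t),\qquad\text{where }\nu T=\Lambda+2\pi n .
\]
Thus $p(t)=\exp(-\nu te_3)g(t)$ has period $T$, and it is a section of $h$ over the simple closed curve $C$ traced by $M$. The map $(\alpha,t)\mapsto\exp(\alpha e_3)p(t)$ is therefore a diffeomorphism from $\R/4\pi\Z\times\R/T\Z$ onto $h^{-1}(C)$. On this torus the chain is the line $t\mapsto(\nu t,t)$. It is closed if $\nu T\in\pi\Q$ and dense otherwise. QED

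\medskip
It remains to see that $\Lambda$ varies. For $r>b/2$, let $\Lambda(r)$ be its value on the periodic orbit with $E=r^2-b^2/4$.

\begin{proposition}\label{twist}
If $a>1$, then $\Lambda'(r)<0$ for all $r>b/2$.
\end{proposition}

{\bf Proof.} By Proposition \ref{orbits} and \eqref{separated},
\begin{equation}\label{Lambda}
\Lambda(r)=\int_0^{2\pi}\frac{r\,d\phi}{m\sqrt{r^2+m(m-b)}} .
\end{equation}
The radicand is at least $E>0$, so we may differentiate under the integral sign. With $v=m-b=c\cos2\phi$ we get
\[
\Lambda'(r)=\int_0^{2\pi}\frac{(m-b)\,d\phi}{\big(r^2+m(m-b)\big)^{3/2}}
=\int_0^{2\pi}\frac{v\,d\phi}{(r^2+v^2+bv)^{3/2}} .
\]
The shift $\phi\mapsto\phi+\pi/2$ changes $v$ to $-v$, so
\[
\Lambda'(r)=\int_{\{v>0\}}\left[\frac v{(r^2+v^2+bv)^{3/2}}-\frac v{(r^2+v^2-bv)^{3/2}}\right]d\phi .
\]
The integrand is negative, and the domain has length $\pi$ because $c>0$. QED

\medskip
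{\bf Proof of Theorem \ref{main}.} The normal form was found in section \ref{s0}. Propositions \ref{orbits} and \ref{lift} give (ii) and (iii). If $a=1$, then $m=b=1$ and \eqref{Lambda} equals $2\pi$, so every chain is closed. If $a>1$, the values of $\Lambda$ fill an open interval, by Proposition \ref{twist}. This interval contains both rational and irrational multiples of $\pi$, so closed and quasi-periodic chains both exist. A left translation carries a chain to a chain of the same type through any prescribed point. This proves (i). QED

\appendix

\section{Density of directions.}

By \eqref{OM}, the plane of $(x,y)$ parameterizes the directions transverse to the contact plane at any given point of $S^3$.

\begin{proposition}
Let $a>1$. In this plane the directions of closed chains are dense, and so are the directions of quasi-periodic chains.
\end{proposition}

{\bf Proof.} We first show that, for $a>\sqrt3$, the precession $\Lambda$ is also strictly monotone in the range $-u_0^2<E<0$. The right side of \eqref{separated} is $(m-m_1)(m-m_2)$, where
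\[
m_1=\frac b2-\sqrt{-E},\qquad m_2=\frac b2+\sqrt{-E},\qquad m_1m_2=r^2 .
\]
The level set consists of two ovals $s=-u\pm\sqrt{E+u^2}$, one over each of the two arcs on which $1/a\le m\le m_1$. In one period $\phi$ crosses its arc once in each direction. Put $q=1/m$ and $q_j=1/m_j$. Then $q$ sweeps the interval $[q_1,a]$ four times per period. From $(dm/d\phi)^2=4(a-m)(m-1/a)$, \eqref{separated} and \eqref{precession},
\[
\Big(\frac{dq}{d\lambda}\Big)^2=\frac{\dot m^2}{r^2m^2}
=4(a-q)(q-q_1)\Big(1-\frac1{aq}\Big)\Big(1-\frac{q_2}q\Big).
\]
The substitution $q=q_1\cos^2\sigma+a\sin^2\sigma$ now gives, on either oval,
\[
\Lambda=4\int_0^{\pi/2}\Big(1-\frac1{aq}\Big)^{-1/2}\Big(1-\frac{q_2}q\Big)^{-1/2}d\sigma .
\]
As $E$ increases, $q_2$ increases and $q_1$ decreases, so $q$ decreases for each fixed $\sigma<\pi/2$. Both factors increase, and $\Lambda$ is continuous and strictly increasing.

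Now let $a>1$ be arbitrary, and let $U$ be the open dense set of points with $E\ne0$ that are not equilibria. On $U$ the function $E$ is a submersion. By Proposition \ref{twist} and the computation above, $\Lambda$ is locally a continuous, strictly monotone function of $E$. Hence $\Lambda:U\to\R$ is an open map, and the preimages of $\pi\Q$ and of its complement are both dense. Proposition \ref{lift}(C) completes the proof. QED

\begin{thebibliography}{9}

\bibitem{BJ} G. Bor and H. Jacobowitz, Left-invariant CR structures on 3-dimensional Lie groups, \emph{Complex Anal. Synerg.} 7 (2021), article 23.

\bibitem{Cartan} \'E. Cartan, Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes, I, \emph{Ann. Mat. Pura Appl.} 11 (1932), 17--90; II, \emph{Ann. Scuola Norm. Sup. Pisa} 1 (1932), 333--354.

\bibitem{CM} A. L. Castro and R. Montgomery, The chains of left-invariant Cauchy--Riemann structures on SU(2), \emph{Pacific J. Math.} 238 (2008), 41--71; arXiv:0711.2555.

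\bibitem{ChernMoser} S. S. Chern and J. K. Moser, Real hypersurfaces in complex manifolds, \emph{Acta Math.} 133 (1974), 219--271.

\bibitem{Fefferman} C. Fefferman, Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains, \emph{Ann. of Math.} 103 (1976), 395--416.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon, 1976.

\bibitem{Lee} J. M. Lee, The Fefferman metric and pseudohermitian invariants, \emph{Trans. Amer. Math. Soc.} 296 (1986), 411--429.

\bibitem{Maeda} D. Maeda, The chains of left-invariant CR structures on the 3-dimensional Lie groups, arXiv:2303.17854 (2023).

\bibitem{Montgomery} R. Montgomery, How much does the rigid body rotate? A Berry's phase from the 18th century, \emph{Amer. J. Phys.} 59 (1991), 394--398.

\end{thebibliography}

\end{document}
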